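\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newtheoremstyle{parentheses}{\topsep}{\topsep}{\itshape}{}{}{}{ }{\thmnumber{(#2)}}
\theoremstyle{parentheses}
\newtheorem{claim}{}
\numberwithin{equation}{section}

\renewcommand{\d}{\backslash}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\PG}{PG}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}

\title{Representability of matroids with a small projective geometry minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, for every prime power $q$, each $3$-connected, representable matroid with a $\PG(5,q)$-minor is $\GF(q)$-representable or has a $U_{2,q^2+1}$-minor. Geelen and Kapadia obtained this conclusion from a projective geometry whose rank is a Ramsey number depending on $q$. For $q \geq 32$ we show that a $\PG(4,q)$-minor suffices. This is best possible: a $\PG(3,q)$-minor does not suffice when $q$ is a square.
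\end{abstract}

\section{Introduction}

For a prime power $q$, let $\PG(n-1,q)$ denote the projective geometry of rank $n$ over the field $\GF(q)$. Our main result is the following.

\begin{theorem} \label{thm:main}
Let $q$ be a prime power, and let $n = 5$ if $q \geq 32$ and $n = 6$ otherwise. Every $3$-connected, representable matroid with a $\PG(n-1,q)$-minor either
\begin{itemize}
\item has a $U_{2,q^2+1}$-minor, or
\item is $\GF(q)$-representable.
\end{itemize}
\end{theorem}

Geelen and Kapadia \cite{GK} proved that for each $q$ there is some $n$ with this property; we write $n(q)$ for the least one. Their $n$ comes from the Hales--Jewett Theorem and tends to infinity with $q$. We know of no later improvement to it. The binary case had been settled earlier; we quote it in the form given in \cite[Theorem 1.2]{GK}.

\begin{theorem}[Semple, Whittle, \cite{SW}] \label{thm:binary}
Every $3$-connected, representable matroid that has a $\PG(2,2)$-minor is binary or has a $U_{2,5}$-minor.
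\end{theorem}

Thus $n(2) \leq 3$. In the next section we show that rank three is enough only for the binary field, and that the value $5$ in Theorem~\ref{thm:main} cannot be lowered.

\begin{theorem} \label{thm:lower}
If $q \geq 3$, then $n(q) \geq 4$. If $q$ is a square, then $n(q) \geq 5$.
\end{theorem}

It follows that $4 \leq n(q) \leq 6$ for all $q \geq 3$, and that $n(q) = 5$ for every square $q \geq 49$. We do not determine $n(q)$ for the other values of $q \geq 3$. We expect that the small fields are not exceptional.

\begin{conjecture}
For every prime power $q$, we have $n(q) \leq 5$.
\end{conjecture}

Two related results should be mentioned. If the geometry is a restriction rather than a minor, then rank three suffices for vertically $4$-connected matroids, even without assuming representability \cite{GKmodular}. Nelson and Van Zwam \cite{NvZ} described the round matroids with a $\PG(12q^{12}+19,q)$-minor that are representable over every proper extension of $\GF(q)$. They obtain an explicit rank by using a density increment under contraction in place of the density Hales--Jewett Theorem.

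We follow \cite{GK} in using a theorem of Pendavingh and Van Zwam to pass to a matroid with at most two more elements than the geometry. We then regard its representation as a set of points over $\GF(q)$ in a space of rank $n+2$. If there is no $U_{2,q^2+1}$-minor, then this set has many tangent subspaces of codimension two, and we show by counting that it cannot have so many. Bounding tangents by a second moment goes back to Bruen and Thas \cite{BT}, and our Lemma~\ref{lem:rank4} is a version, valid for all $q$, of a bound of Lund, Saraf, and Wolf \cite{LSW} on Nikodym sets. The Fourier estimates are of the kind used in linearity testing \cite{BCHKS}. Repeatedly contracting a point that lies on many lines is also how Kroeker and Lund \cite{KL} remove a large-rank hypothesis from a theorem on complex-representable matroids.

Throughout the paper, $\K = \GF(q)$ and $P_i = (q^i-1)/(q-1)$. Our matroid terminology is that of Oxley \cite{Oxley}.

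\section{Lower bounds} \label{sec:lower}

In this section we prove Theorem~\ref{thm:lower} by giving two examples. Both are represented over $\F = \GF(q^2)$, and we fix $\omega \in \F \setminus \K$. To exclude a $U_{2,q^2+1}$-minor from a matroid $M$, it is enough to show that $M/C$ has at most $q^2$ points for each independent set $C$ of size $r(M)-2$.

\medskip
First let $q \geq 3$. Choose a vector $v_e \in \K^3$ for each point $e$ of $\PG(2,q)$, where $v_a, v_b, v_c$ are the standard basis vectors. Call the points other than $a,b,c$ \emph{ordinary}. Put $w_a = 1$, $w_b = \omega$, $w_c = 1+\omega$, and $w_e = 0$ for ordinary $e$. Let $M$ be represented by the vectors $(v_e,w_e)$ together with $x = (0,0,0,1)$. Then $M$ is simple, has rank four, and satisfies $M/x \cong \PG(2,q)$.

Let $C$ be a pair of elements. If $x \in C$, then $M/C$ has $q+1$ points. Otherwise let $L$ be the line of $\PG(2,q)$ containing $C$. In $M/C$, each element of $L \setminus C$ is a loop or is parallel to $x$, so it suffices to find a parallel pair among the $q^2$ elements outside $L \cup \{x\}$.

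Suppose that $C$ contains an ordinary element $d$. There are at least $q^2-3 > q$ ordinary elements outside $L$, and they lie on $q$ lines through $d$. Two of them therefore form a triangle of $M$ with $d$, and so are parallel in $M/C$. Now suppose that $C = \{a,b\}$. In $M/C$, the ordinary element $(\alpha,\beta,1,0)$ is represented by $(1,-\alpha w_a-\beta w_b)$. As $\{w_a,w_b\}$ is a $\K$-basis of $\F$, we obtain each vector $(1,z)$ with $z \neq 0$ exactly once, and $c$ repeats one of them. Hence $M/C$ has exactly $q^2$ points. The pairs $\{a,c\}$ and $\{b,c\}$ are treated in the same way. So $M$ has no $U_{2,q^2+1}$-minor, and it is not $\K$-representable because $q^2 > q+1$.

If $M$ is not $3$-connected, then $E(M)$ is the union of a line and a plane. At least $q^2-3 > q+1$ ordinary elements lie outside the line, so the plane is the one spanned by the ordinary elements. Then the line contains the independent set $\{x,a,b\}$, which is impossible. This proves that $n(q) \geq 4$.

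\medskip
Next let $q = s^2$. Choose a $\GF(s)$-linear map $\tau : \K \to \GF(s)$ and an element $\iota \in \K$ with $\tau(1) = 0$ and $\tau(\iota) = 1$. Let
\[ X = \{ (v_1,v_2,v_3,v_4,\tau(v_1)+\omega\tau(v_2)) : v_1,v_2,v_4 \in \K,\ v_3 \in \GF(s) \}. \]
This is a $7$-dimensional vector space over $\GF(s)$. It contains the standard basis vectors $e_1,\ldots,e_4$ and the vector $(\iota,0,0,0,1)$, so it spans $\F^5$. Let $M$ be the simplification of the matroid represented by $X$ and $x = e_5$. Every vector of $\K^4$ has a non-zero multiple with third coordinate in $\GF(s)$, so $\si(M/x) \cong \PG(3,q)$.

A vector space is not the union of two proper subspaces, so $X$ is not covered by two hyperplanes of $\F^5$. Thus one side of every bipartition of $E(M)$ is spanning. Since $M$ is simple, it is $3$-connected.

Let $C$ be an independent set of size three. If $x \in C$, then $M/C$ has $q+1$ points. Otherwise the image of $X$ modulo the $\F$-span of $C$ has dimension at most four over $\GF(s)$. Counting $x$ as well, $M/C$ has at most
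\[ (s^3+s^2+s+1)+1 \leq s^4 = q^2 \]
points. So $M$ has no $U_{2,q^2+1}$-minor. Finally, $M/\{e_2,e_3,e_4\}$ contains the $q+2$ pairwise non-parallel vectors $(1,0)$, $(\iota,1)$, $(0,1)$, and $(v,\tau(v)+\omega)$ for $v \in \K^\times$. Hence $M$ is not $\K$-representable, and $n(q) \geq 5$.

\section{Confinement to a subfield} \label{sec:subfield}

Two representations of a matroid are \emph{projectively equivalent} if they differ by row operations and column scaling. We need the following standard fact; see \cite[p.~660]{Oxley} and \cite[Theorem 3.4]{Nelson}.

\begin{theorem} \label{thm:subfield}
If $n \geq 3$ and $A$ represents $\PG(n-1,q)$ over a finite field $\F$, then $\F$ has $\K$ as a subfield and $A$ is projectively equivalent to a $\K$-matrix.
\end{theorem}

Let $\F$ be an extension field of $\K$. An $\F$-matrix is a \emph{scaled $\K$-matrix} if scaling its rows and columns can bring all its entries into $\K$. For a representation in standard form $[I \; A']$, this is the same as being projectively equivalent to a $\K$-matrix. Such a representation \emph{extends} the representations of minors that are obtained from it by removing rows and columns of $A'$. A matroid $N$ \emph{confines} $M$ to $\K$ if each $\F$-representation of $M$ in standard form that extends a $\K$-representation of a minor isomorphic to $N$ is a scaled $\K$-matrix. The next result is the case of fields in \cite[Theorem 1.4]{PvZ}.

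\begin{theorem}[Pendavingh, Van Zwam, \cite{PvZ}] \label{thm:confinement}
Let $N$ be a $3$-connected minor of a $3$-connected, $\F$-representable matroid $M$. If $N$ does not confine $M$ to $\K$, then $M$ has a $3$-connected minor $M'$, not confined to $\K$ by $N$, such that $N$ is isomorphic to $M' \d y$, $M'/x$, or $M'/x \d y$ for some $x,y \in E(M')$.
\end{theorem}

\section{Tangent subspaces} \label{sec:tangents}

All vector spaces in this section are over $\K$, and a \emph{point} is a one-dimensional subspace. A \emph{configuration} of \emph{rank} $r \geq 3$ is a set $S$ of points in an $r$-dimensional space $U$, together with a two-dimensional subspace $W$ that contains none of them. We refer to it simply as $S$, and we write $S \cap T$ for the set of points of $S$ in a subspace $T$.

The points outside $W$ are partitioned by their images in $U/W$ into $P_{r-2}$ \emph{fibres}, each of size $q^2$. We call $S$ a \emph{spanning section} if it spans $U$ and has exactly one point in each fibre. A \emph{transversal} is a subspace complementary to $W$.

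An ordered $(r-3)$-tuple of points of $S$ is \emph{admissible} if its image in $U/W$ is linearly independent, and the span of such a tuple is an \emph{admissible subspace}. Each admissible subspace $\Pi$ lies in exactly $q^2$ transversals. One of these, $Z$, is \emph{tangent} at $\Pi$ if $S \cap Z = S \cap \Pi$. We say that $S$ is \emph{deficient} if there is a tangent transversal at every admissible subspace. The goal of this section is the following theorem.

\begin{theorem} \label{thm:sections}
If $q \geq 3$, then no spanning section of rank $8$ is deficient. If $q \geq 32$, then no spanning section of rank $7$ is deficient.
\end{theorem}

Whenever a configuration $S$ of rank $r$ is under discussion, we put
\[ j = r-3, \qquad m = |S|, \qquad \mu = m/q^2, \qquad k(\Pi) = |S \cap \Pi|, \]
and we let $h$ be the largest number of points of $S$ in a hyperplane of $U$.

For $r \geq 4$ and $a \in S$, we define a configuration $S/a$ in $U/a$. Its distinguished subspace is $(W+a)/a$, and its points are the images of those points of $S$ that lie outside $W+a$.

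\begin{lemma} \label{lem:basic}
Let $S$ be a configuration of rank at least four, and let $a \in S$.
\begin{enumerate}[(i)]
\item If $S$ is deficient, then so are $S/a$ and all subsets of $S$.
\item If $S$ is a spanning section, then $S/a$ spans $U/a$ and has at most $q$ points in each fibre.
\item If $S$ spans $U$, then $h \leq q + \max_{b \in S} |S/b|$.
\end{enumerate}
\end{lemma}

\begin{proof}
An admissible subspace for $S/a$ has the form $\Pi/a$ with $\Pi$ admissible for $S$. If $Z$ is tangent at $\Pi$, then $Z/a$ is tangent at $\Pi/a$. The assertion about subsets is immediate, so (i) holds.

In (ii), $a$ is the only point of $S$ in $W+a$, so $S/a$ is the image of $S \setminus \{a\}$. Also, each fibre of $U/a$ is the image of $q$ fibres of $U$.

For (iii), let $T$ be a hyperplane and choose $b \in S$ outside $T$. Then $T$ maps isomorphically onto $U/b$. The subspace $T \cap (W+b)$ has dimension two and meets $W$ non-trivially, so it contains at most $q$ points of $S$. Hence $|S/b| \geq |S \cap T| - q$.
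\end{proof}

The next two lemmas use the Fourier transform. Fix a non-trivial additive character $\chi$ of $\K$. For a probability distribution $p$ on $U$ and a linear functional $\xi$, let $\hat p(\xi) = \sum_{u \in U} p(u)\chi(\xi(u))$. For each subspace $\Pi$, with annihilator $\Pi^\perp$, we have
\begin{equation} \label{eq:fourier}
\sum_{\xi} |\hat p(\xi)|^2 = q^r \sum_{u} p(u)^2
\qquad\text{and}\qquad
\sum_{\xi \in \Pi^\perp} \hat p(\xi) = q^{r-\dim \Pi}\, p(\Pi).
\end{equation}

Let $X(S)$ be the set of vectors that lie in $W$ or in a point of $S$. The \emph{density} of $S$ is
\[ \delta(S) = \frac{|X(S)|}{q^r} = \frac{(q-1)m+q^2}{q^r}. \]
Since $X(S/a)$ is the image of $X(S)$, we always have $\delta(S/a) \geq \delta(S)$. We measure the increase with the function
\[ \Phi(\delta) = \frac{\delta(\delta-q^{-4})}{1-\delta}, \]
which is increasing on $[q^{-4},1]$, where $\Phi(1) = \infty$.

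\begin{lemma} \label{lem:increment}
If $S$ spans $U$, has rank at least six, and satisfies $\delta(S) > q^{-4}$, then $\Phi(\delta(S/a)) \geq q\,\Phi(\delta(S))$ for some $a \in S$.
\end{lemma}

\begin{proof}
Let $\delta = \delta(S)$ and $\delta' = \max_{a \in S}\delta(S/a)$. We may assume that $\delta' < 1$. Let $p$ be the uniform distribution on $X(S)$, so that $\sum_{\xi \neq 0}|\hat p(\xi)|^2 = 1/\delta-1$.

For $a \in S$, the image of $p$ in $U/a$ is supported on $X(S/a)$, and its Fourier transform is the restriction of $\hat p$ to $a^\perp$. By \eqref{eq:fourier} and the Cauchy--Schwarz inequality, $\sum_{\xi \in a^\perp}|\hat p(\xi)|^2 \geq 1/\delta'$. Each non-zero $\xi$ vanishes on at most $h$ points of $S$, so averaging over $a$ gives
\[ \frac{1-\delta'}{\delta'} \leq \frac{h}{m}\cdot\frac{1-\delta}{\delta}. \]
On the other hand, Lemma~\ref{lem:basic}(iii) gives
\[ \frac{h}{m} \leq \frac{q^{r-1}\delta'-q}{q^r\delta-q^2} = \frac1q\cdot\frac{\delta'-q^{2-r}}{\delta-q^{2-r}} \leq \frac1q\cdot\frac{\delta'-q^{-4}}{\delta-q^{-4}}, \]
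where the last step uses $\delta' \geq \delta$ and $r \geq 6$. Together these inequalities say that $\Phi(\delta') \geq q\,\Phi(\delta)$.
\end{proof}

We next show that if no hyperplane contains too much of $S$, then a typical tuple spans few points of $S$. Write $Y_j(y) = 1+y+\cdots+y^{j-1}$.

\begin{lemma} \label{lem:moment}
Let $S$ be a non-empty configuration of rank $r \geq 4$, let $\eta = (q-1)m/q^r$, and let $y \geq qh/m$. The sum of $k(\Pi)$ over all linearly independent ordered $j$-tuples from $S$, where $\Pi$ is the span of the tuple, is at most
\[ m^j\bigl(\eta P_j + (1-\eta)Y_j(y)\bigr) \leq m^j\bigl(\mu/q + Y_j(y)\bigr). \]
\end{lemma}

\begin{proof}
Let $p$ be the uniform distribution on the non-zero vectors in points of $S$. If $t(\xi)$ is the proportion of the points of $S$ on which $\xi$ vanishes, then $\hat p(\xi) = (q\,t(\xi)-1)/(q-1)$. By \eqref{eq:fourier}, we have $\sum_\xi \hat p(\xi) = 0$ and $\sum_{\xi \neq 0}\hat p(\xi)^2 = 1/\eta-1$.

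For the span $\Pi$ of any $j$-tuple from $S$, the sum $\sum_{\xi \in \Pi^\perp}\hat p(\xi)$ is non-negative, and it equals $q^3k(\Pi)/m$ when the tuple is independent. Adding over all $m^j$ tuples, we see that the sum in the statement is at most $m^j$ times
\[ \frac{m}{q^3}\sum_\xi \hat p(\xi)\,t(\xi)^j = \frac{m}{q^3}\sum_\xi \hat p(\xi)\bigl(t(\xi)^j-q^{-j}\bigr). \]
The term with $\xi = 0$ contributes $mq^{-3}(1-q^{-j}) = \eta P_j \leq \mu/q$. For $\xi \neq 0$ we have $0 \leq q\,t(\xi) \leq y$ and
\[ t(\xi)^j-q^{-j} = q^{-j}(q-1)\,\hat p(\xi)\,Y_j(q\,t(\xi)). \]
So the remaining terms contribute at most $\eta\,(1/\eta-1)\,Y_j(y)$.
\end{proof}

We now bring in the tangents. Let $Q$ be the number of ordered pairs of points of $S$, not necessarily distinct, that lie in a common fibre.

\begin{lemma} \label{lem:variance}
If $S$ is deficient and has rank at least four, then for every real number $\nu$,
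\[ \sum_{\Pi \text{ admissible}} (\nu-k(\Pi))^2 \leq q^{2j+2}\bigl(\mu-Q/q^4+(\nu-\mu)^2\bigr). \]
\end{lemma}

\begin{proof}
Writing $U = V \oplus W$, the transversals are the graphs of the $q^{2j+2}$ linear maps from $V$ to $W$. A uniformly random transversal $Z$ thus contains one uniformly distributed point of each fibre, and these points are pairwise independent. So $|S \cap Z|$ has mean $\mu$ and variance $\mu-Q/q^4$, and the right-hand side equals $\sum_Z(\nu-|S \cap Z|)^2$.

If $Z$ is tangent at $\Pi$, then $|S \cap Z| = k(\Pi)$ and $S \cap Z$ spans $\Pi$. In particular, distinct admissible subspaces have distinct tangents, and the inequality follows.
\end{proof}

Let $B$ be the number of admissible tuples. If $S$ has at most $f$ points in each fibre, then choosing the entries of a tuple one at a time shows that
\begin{equation} \label{eq:tuples}
B \geq m^j\bigl(1-f(P_1+\cdots+P_{j-1})/m\bigr).
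\end{equation}
We will mostly use the last two lemmas in the following combined form.

\begin{lemma} \label{lem:count}
Let $S$ be a non-empty, deficient configuration of rank at least four. Suppose that $b > 0$, $y \geq qh/m$, and $x \leq 1$ satisfy $B \geq bm^j$ and $bx \geq 1/q+Y_j(y)/\mu$. Then
\[ b\mu(1-x)^2 \leq q^2x^j. \]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:moment}, the average of $k(\Pi)$ over the admissible tuples is at most $x\mu$. The function $g(k) = \max(\mu-k,0)^2/k^j$ is convex and non-increasing for $k > 0$, and each admissible subspace $\Pi$ is spanned by at most $k(\Pi)^j$ tuples. By Jensen's inequality,
\[ \sum_{\Pi \text{ admissible}}(\mu-k(\Pi))^2 \geq B\,g(x\mu) \geq b\,q^{2j}\mu^2(1-x)^2/x^j. \]
By Lemma~\ref{lem:variance} with $\nu = \mu$, the left-hand side is at most $q^{2j+2}\mu$.
\end{proof}

We apply these estimates in increasing order of rank.

\begin{lemma} \label{lem:rank4}
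A deficient configuration of rank four has fewer than $\frac{7}{11}q^2(q+1)$ points.
\end{lemma}

\begin{proof}
Let $\alpha = \mu/(q+1)$; we may assume that $\alpha > 0$. The admissible subspaces are the points of $S$, and $Q \geq m^2/(q+1)$. So Lemma~\ref{lem:variance} gives
\[ \mu(\nu-1)^2 \leq q^2\bigl(\mu(1-\alpha)+(\nu-\mu)^2\bigr). \]
Taking $\nu = \mu+\mu(\mu-1)/(q^2-\mu)$, we obtain $(\mu-1)^2 \leq (q^2-\mu)(1-\alpha)$, that is,
\[ q(q+1)\alpha^2+(q^2-q-1)\alpha-(q^2-1) \leq 0. \]
The left-hand side increases with $\alpha$, and at $\alpha = 7/11$ it equals $(5q^2-28q+44)/121$, which is positive for all $q$.
\end{proof}

In rank five, a hyperplane contains at most $qP_3$ points outside $W$. Hence Lemmas~\ref{lem:basic} and~\ref{lem:rank4} show that, for a deficient configuration of rank five,
\begin{equation} \label{eq:h5}
m > qP_3 \quad\text{implies}\quad h < \tfrac{7}{11}q^2(q+1)+q.
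\end{equation}

\begin{lemma} \label{lem:rank5}
If $q \geq 3$ and $S$ is a deficient configuration of rank five, then $\Phi(\delta(S)) < 1/q$.
\end{lemma}

\begin{proof}
Suppose not, and put $\delta = \delta(S)$ and $\sigma = \sqrt q-1/2$. Then $(q\delta)^2+q\delta > q$, so $q\delta > \sigma$. As $(q-1)\mu = q^3\delta-1$ and $\sigma \geq 1$, it follows that
\begin{equation} \label{eq:mu5}
\mu > (q+1)\sigma.
\end{equation}

First assume that $q \geq 8$. Then $\mu > 20$ and $m > qP_3$, so \eqref{eq:h5} gives $h \leq \frac23q^2(q+1)$. We may therefore take $y = 2q/(3\sigma)$ in Lemma~\ref{lem:count}, and by \eqref{eq:tuples} we may take $b = 19/20$. Now
\[ \frac qb\left(\frac1q+\frac{1+y}{\mu}\right) \leq \frac{20}{19}\left(1+\frac1\sigma+\frac{2q}{3\sigma^2}\right) < 2.6, \]
because the middle expression decreases with $q$ and is less than $2.55$ at $q = 8$. So we may take $x = 2.6/q \leq 0.325$. But then $b\mu(1-x)^2 > 8.6$ while $q^2x^2 = 6.76$, contradicting Lemma~\ref{lem:count}.

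For $q \in \{3,4,5,7\}$ we use Lemmas~\ref{lem:moment} and~\ref{lem:variance} directly, with the following parameters.
\[
\begin{array}{c|rrr|ccc|rr}
q & m & h_0 & c & \nu & \beta & \gamma & L & R \\ \hline
3 & 49 & 25 & 58 & 7 & 55/12 & 23/12 & 5332\tfrac56 & 5292 \\
4 & 120 & 54 & 191 & 9 & 10 & 4 & 51120 & 38016 \\
5 & 250 & 100 & 492 & 10 & 11 & 4 & 192750 & 150000 \\
7 & 833 & 256 & 2163 & 17 & 12 & 3 & 2911335 & 1959216
\end{array}
\]
The set $S$ has at least the listed number $m$ of points. For $q \geq 4$ this follows from \eqref{eq:mu5}. For $q = 3$ it holds because $48$ points give $\delta = 105/243$, and $\Phi(105/243) < 1/3$. Passing to a subset, we may assume that $S$ has exactly $m$ points. In each row $m > qP_3$, so $h \leq h_0$ by \eqref{eq:h5}.

Apply Lemma~\ref{lem:moment} with $j = 2$ and $y = qh_0/m$. It shows that the sum of $k(\Pi)-2$ over the $m(m-1)$ ordered pairs of distinct points of $S$ is at most
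\[ m\bigl(q\eta m+(1-\eta)qh_0-m+2\bigr) \leq cm, \qquad\text{where } \eta = (q-1)m/q^5. \]
The terms of this sum are non-negative, so the same bound holds for the sum over the $m^2-Q$ admissible pairs.

In each row we have
\[ (\nu-k)^2 \geq k(k-1)\bigl(\beta-\gamma(k-2)\bigr) \quad\text{for all integers } k \geq 2; \]
only $k \leq 5$ needs checking, as the right-hand side is otherwise non-positive. Each admissible subspace $\Pi$ is spanned by exactly $k(\Pi)(k(\Pi)-1)$ admissible pairs, so Lemma~\ref{lem:variance} gives
\[ \beta(m^2-Q)-\gamma cm \leq q^4m-q^2Q+q^2(q^2\nu-m)^2. \]
Since $\beta \leq q^2$ and $Q \geq m$, this implies $L \leq R$, where
\[ L = \beta m(m-1)-\gamma cm \quad\text{and}\quad R = q^2(q^2-1)m+q^2(q^2\nu-m)^2. \]
The last two columns of the table show that this is false.
\end{proof}

We are ready to prove the two assertions of Theorem~\ref{thm:sections}.

\begin{proof}[Proof of Theorem~\ref{thm:sections} for rank $8$]
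Suppose that $S_0$ is a deficient spanning section of rank $8$. For $i = 1,2,3$, let $S_i = S_{i-1}/a_i$, where $a_i \in S_{i-1}$ is chosen to maximize $|S_i|$, and write $\delta_i = \delta(S_i)$. Then $S_3$ is deficient and has rank five. We will contradict Lemma~\ref{lem:rank5} by showing that $\Phi(\delta_3) \geq 1/q$.

We have $\delta_0 \geq q^{-2}$, so $\Phi(\delta_0) \geq q^{-4}$. Both $S_0$ and $S_1$ are spanning. If $S_2$ is also spanning, then three applications of Lemma~\ref{lem:increment} give $\Phi(\delta_3) \geq 1/q$.

Otherwise $S_2$ lies in a hyperplane; let $T$ be its preimage in $U$. Let $a_2' \in S_0$ be a point with image $a_2$. Then $T$ contains $a_1$, $a_2'$, and every point of $S_0$ outside $W+a_1+a_2'$. This subspace contains only $q+1$ points of $S_0$, so $|S_0 \cap T| \geq P_6-(q-1)$. By Lemma~\ref{lem:basic}(iii),
\[ q^7\delta_1 \geq (q-1)|S_0 \cap T|+q \geq q^6-q^2. \]
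Therefore
\[ \Phi(\delta_1) \geq q^{-2}\cdot\frac{(1-q^{-4})(1-q^{-3}-q^{-4})}{1-q^{-1}+q^{-5}} \geq q^{-2}, \]
using $q^{-1} \geq q^{-3}+2q^{-4}+q^{-5}$. Applying Lemma~\ref{lem:increment} to $S_1$ now gives $\Phi(\delta_3) \geq \Phi(\delta_2) \geq 1/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sections} for rank $7$]
Let $u = q^{1/5}$, so $u \geq 2$, and suppose that $S_0$ is a deficient spanning section of rank $7$. We apply Lemma~\ref{lem:count} in ranks five, six, and seven, each time obtaining $b$ from \eqref{eq:tuples}.

\begin{claim} \label{clm:five}
Every deficient configuration of rank five has $\mu < \frac98u^6$.
\end{claim}

Suppose that $\mu \geq \frac98u^6 \geq 72$. Then $m > qP_3$, and \eqref{eq:h5} gives $h \leq \frac23q^3$ since $q \geq 32$. So we may take $y = \frac{16}{27}u^4$ and $b = 71/72$. We have
\[ \frac qb\left(\frac1q+\frac{1+y}{\mu}\right) \leq \frac{72}{71}\left(1+\frac{8}{9u}+\frac{128}{243}u^3\right) \leq 0.72\,u^3, \]
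so we may take $x = 0.72\,u^{-2} \leq 0.18$. Then $b\mu(1-x)^2 > 0.74\,u^6$ while $q^2x^2 < 0.52\,u^6$, contradicting Lemma~\ref{lem:count}. This proves (\ref{clm:five}).

\begin{claim} \label{clm:six}
For each $a \in S_0$, the configuration $S_0/a$ has $\mu < u^8$.
\end{claim}

Suppose that $\mu \geq u^8 \geq 256$. By Lemma~\ref{lem:basic}, $S_0/a$ is deficient and spanning, and has at most $q$ points in each fibre. So we may take $b = 0.99$. By Lemma~\ref{lem:basic}(iii) and (\ref{clm:five}), we have $h < \frac98u^6q^2+q$, so we may take $y = 1.13\,u^3$. Now
\[ \frac1b\left(\frac1q+\frac{1+y+y^2}{\mu}\right) \leq \frac{1.277+2.13\,u^{-3}+u^{-6}}{0.99\,u^2} \leq 1.6\,u^{-2}, \]
so we may take $x = 1.6\,u^{-2} \leq 0.4$. Then $b\mu(1-x)^2 > 0.35\,u^8$ while $q^2x^3 = 4.096\,u^4 \leq 0.256\,u^8$, contradicting Lemma~\ref{lem:count}. This proves (\ref{clm:six}).

\medskip
Finally, consider $S_0$ itself. Here $\mu = P_5/q^2 > u^{10}$, and we may take $b = 0.99$ because each fibre contains one point. By Lemma~\ref{lem:basic}(iii) and (\ref{clm:six}), we have $h < u^8q^2+q$. So we may take $y = 1.001\,u^3$, which gives $Y_4(y) \leq 1.15\,u^9$. Since
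\[ \frac1b\left(\frac1q+\frac{Y_4(y)}{\mu}\right) \leq \frac{1}{0.99}\left(\frac1{32}+\frac{1.15}{2}\right) < 0.613, \]
we may take $x = 0.613$. Then $b\mu(1-x)^2 > 0.148\,q^2$ while $q^2x^4 < 0.142\,q^2$, again contradicting Lemma~\ref{lem:count}.
\end{proof}

\section{The proof of Theorem \ref*{thm:main}} \label{sec:proof}
\setcounter{claim}{0}

It remains to extract a spanning section from a matroid that is not $\K$-representable. The use of Theorem~\ref{thm:confinement} and the first claim below follow \cite{GK}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:binary} we may assume that $q \geq 3$. Suppose that $M$ is a counterexample. Being representable, $M$ is representable over some finite field $\F$, and $\K \subseteq \F$ by Theorem~\ref{thm:subfield}.

Take a representation of $M$ in standard form that extends a representation of a $\PG(n-1,q)$-minor. By Theorem~\ref{thm:subfield} we can scale it so that the latter has entries in $\K$. As $M$ is not $\K$-representable, $\PG(n-1,q)$ does not confine $M$ to $\K$. By Theorem~\ref{thm:confinement}, $M$ has a $3$-connected minor $M'$ with an $\F$-representation $A$ that is not projectively equivalent to a $\K$-matrix, such that one of $M' \d y$, $M'/x$, or $M'/x \d y$ is a matroid $N \cong \PG(n-1,q)$.

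\begin{claim} \label{clm:extension}
If a minor of $M$ is represented by a vector of $\F^n$ together with one vector from each point of $\K^n$, then the extra vector is a scalar multiple of a vector of $\K^n$.
\end{claim}

If not, the extra vector has two non-zero coordinates whose ratio is outside $\K$. Contract $n-3$ standard basis vectors, keeping these two coordinates, and simplify. We obtain $\PG(2,q)$ with one new point. Any two lines of $\PG(2,q)$ meet in $\PG(2,q)$, so at most one of them spans the new point. Contracting the new point therefore leaves at least $P_3-q = q^2+1$ points, a contradiction. This proves (\ref{clm:extension}).

\medskip
By Theorem~\ref{thm:subfield} and (\ref{clm:extension}), we cannot have $N = M' \d y$. So $N$ is $M'/x$ or $M'/x \d y$, and $M'$ has rank $n+1$. By the same two results, we may assume that the column of $x$ in $A$ is $(0,\ldots,0,1)$ and that every other element $e$ has a column $(v_e,w_e)$ with $v_e \in \K^n$ and $w_e \in \F$. The vectors $v_e$ with $e \in E(N)$ represent each point of $\K^n$ exactly once. If $y$ is present, then $v_y \neq 0$ because $M'$ is simple, and after scaling we have $v_y = v_f$ for some $f \in E(N)$.

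We regard $\K^n \oplus \F$ as a vector space over $\K$. For $E \subseteq E(M') \setminus \{x\}$, let $\rho(E)$ be the dimension of the $\K$-span of the columns indexed by $E$.

\begin{claim} \label{clm:span}
$\rho(E(M') \setminus \{x\}) \geq n+2$.
\end{claim}

The $\K$-span of these columns projects onto $\K^n$. If its dimension is at most $n+1$, then there are a $\K$-linear map $\psi : \K^n \to \F$ and an element $\theta \in \F^\times$ such that $w_e-\psi(v_e) \in \K\theta$ for all $e \neq x$. We can subtract $\psi(v_e)$ from each $w_e$ by adding multiples of the first $n$ rows of $A$ to the last. Dividing the last row by $\theta$ and rescaling the column of $x$ then gives a $\K$-matrix, a contradiction. This proves (\ref{clm:span}).

\begin{claim} \label{clm:section}
There is a set $E_0 \subseteq E(M') \setminus \{x\}$ with $\rho(E_0) \geq n+2$ such that the vectors $v_e$ with $e \in E_0$ represent each point of $\K^n$ exactly once.
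\end{claim}

If $N = M'/x$, we take $E_0 = E(N)$. Otherwise let $E_1 = E(N) \setminus \{f\}$. The set $\{x,f,y\}$ has rank two in $M'$, and its complement is $E_1$. As $M'$ is $3$-connected, $E_1$ has rank $n+1$ in $M'$, and hence $\rho(E_1) \geq n+1$. By (\ref{clm:span}), one of $E_1 \cup \{f\}$ and $E_1 \cup \{y\}$ has the required properties. This proves (\ref{clm:section}).

\medskip
Let $D$ be the $\K$-span of the columns indexed by $E_0$, and let $W_0 = D \cap (0 \oplus \F)$. Then $\dim W_0 \geq 2$, so we can choose a subspace $W_1$ of codimension two in $W_0$. Put $U = D/W_1$ and $W = W_0/W_1$. Since $U/W \cong \K^n$, the images of the columns indexed by $E_0$ form a spanning section $S$ of rank $n+2$.

By Theorem~\ref{thm:sections}, $S$ is not deficient. So there is an admissible subspace $\Pi$ such that each of the transversals $Z_1,\ldots,Z_{q^2}$ containing $\Pi$ has a point of $S$ outside $\Pi$. Let $C \subseteq E_0$ correspond to an admissible tuple spanning $\Pi$, and let $e_i \in E_0$ correspond to a point of $S$ in $Z_i$ outside $\Pi$.

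The vectors $v_e$ with $e \in C$ form a basis of a hyperplane $H$ of $\K^n$. As $Z_i \cap (\Pi+W) = \Pi$, no $v_{e_i}$ lies in $H$. Fix $v \in \K^n \setminus H$. For each $i$, some $\K$-linear combination of the columns indexed by $C \cup \{e_i\}$, with a non-zero coefficient on $e_i$, has the form $(v,z_i)$. The image of this vector in $U$ spans $Z_i$ together with $\Pi$, so $z_1,\ldots,z_{q^2}$ are distinct.

The vectors $(v,0)$ and $(0,1)$ form a basis of $\F^{n+1}$ modulo the $\F$-span of the columns indexed by $C$. In these coordinates, $M'/C$ has $e_i$ represented by a non-zero multiple of $(1,z_i)$ and $x$ represented by $(0,1)$. Thus $\{x,e_1,\ldots,e_{q^2}\}$ is a $U_{2,q^2+1}$-restriction of $M'/C$, contradicting the choice of $M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCHKS} M. Bellare, D. Coppersmith, J. H{\aa}stad, M. Kiwi, and M. Sudan, Linearity testing in characteristic two, \emph{IEEE Trans. Inform. Theory} 42 (1996), 1781--1795.

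\bibitem{BT} A. A. Bruen and J. A. Thas, Blocking sets, \emph{Geom. Dedicata} 6 (1977), 193--203.

\bibitem{GK} J. Geelen and R. Kapadia, Representability of matroids with a large projective geometry minor, arXiv:1304.6451.

\bibitem{GKmodular} J. Geelen and R. Kapadia, Representation of matroids with a modular plane, arXiv:1304.6448.

\bibitem{KL} M. E. Kroeker and B. Lund, Ordinary lines, point degrees, and matroid density, arXiv:2610.21415.

\bibitem{LSW} B. Lund, S. Saraf, and C. Wolf, Finite field Kakeya and Nikodym sets in three dimensions, arXiv:1609.01048.

\bibitem{Nelson} P. Nelson, Growth rate functions of dense classes of representable matroids, \emph{J. Combin. Theory Ser. B} 103 (2013), 75--92.

\bibitem{NvZ} P. Nelson and S. H. M. van Zwam, Matroids representable over fields with a common subfield, arXiv:1401.7040.

\bibitem{Oxley} J. Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

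\bibitem{PvZ} R. A. Pendavingh and S. H. M. van Zwam, Confinement of matroid representations to subsets of partial fields, \emph{J. Combin. Theory Ser. B} 100 (2010), 510--545.

\bibitem{SW} C. Semple and G. Whittle, On representable matroids having neither $U_{2,5}$- nor $U_{3,5}$-minors, in \emph{Matroid Theory}, Contemp. Math. 197, Amer. Math. Soc., 1996, 377--386.

\end{thebibliography}

\end{document}
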